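\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\tq}{\tilde q}
\newcommand{\tz}{\tilde z}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rogers-Ramanujan type identities: a classification]{A classification of Rogers-Ramanujan type identities for alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33D15; Secondary: 11F37, 57K14}
\keywords{$q$-series identities, alternating links, Nahm sums, state integrals}

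\begin{abstract}
We prove that the tail of the colored Jones polynomial of a non-split alternating link is a product of theta and false theta functions if and only if the reduced Tait graph is glued from edges and polygons. This answers a question of Osburn and Storzer. In every other case, the tail is transcendental over the field generated by modular forms, mock theta functions and false theta functions, and the largest of its first $N$ coefficients grows exponentially in $\sqrt N$.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_n=(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ for $0\le n\le\infty$. For $s=0$ and $1$, the Rogers-Ramanujan identities
\begin{equation}\label{rr}
\sum_{n\ge0}\frac{q^{n^2+sn}}{(q)_n}=\frac{1}{(q^{1+s};q^5)_\infty(q^{4-s};q^5)_\infty}
\end{equation}
evaluate a $q$-hypergeometric sum in terms of theta functions. Knot theory supplies many sums of this kind. If $K$ is a non-split alternating link, the coefficients of its colored Jones polynomials stabilize to a power series $\Phi_K(q)$, called the tail \cite{arm,gl}. Garoufalidis and L\^e \cite{gl} expressed $\Phi_K(q)$ as a $q$-multisum which depends only on the reduced Tait graph $\mathcal T'_K$. With Zagier, they conjectured 43 evaluations of such multisums as products of the series
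\[
h_b=\sum_{n\in\Z}\epsilon_b(n)q^{\frac{bn(n+1)}2-n}.
\]
Here $\epsilon_b(n)=(-1)^n$ for odd $b$, which gives a theta function, and $\epsilon_b(n)=\operatorname{sgn}(n+\frac12)$ for even $b$, which gives a false theta function. Andrews \cite{and} proved three of these identities and Keilthy and Osburn \cite{ko} proved the rest. No evaluation was found for $8_5$, and \cite{ko} left open whether $\Phi_K(q)$ reduces in this way for a general alternating knot.

Further identities were obtained by Beirne and Osburn \cite{bo} for knots with up to ten crossings and by Osburn and Storzer \cite{os} for a class of arborescent links. These all fit one pattern. An \emph{edge-connected sum of polygons} is either a polygon or the result of gluing two smaller edge-connected sums of polygons along one edge. We call a connected graph \emph{polygonal} if each of its blocks is an edge or such a sum. If $\mathcal T'_K$ is polygonal and its polygons have $b_1,\dots,b_r$ sides, then
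\begin{equation}\label{known}
\Phi_K(q)=h_{b_1}\cdots h_{b_r}.
\end{equation}
This follows from the work of Armond and Dasbach \cite{ad}; see also \cite{gv}.

Less is known in the other direction. Garoufalidis and Vuong \cite{gv} found no product matching the first hundred terms of $\Phi_{8_5}(q)$. Osburn and Storzer \cite[Section 5]{os} showed that this series is not a finite product of $h_b$'s. They asked which alternating knots have tails of this form, and gave numerical evidence that the known ones are the only ones. Recently, Jennings-Shaffer and Uncu \cite[Section 6]{ju} showed that $\Phi_{8_5}(q)$ and seven pretzel tails are not modular.

In this paper, we settle the problem for all non-split alternating links, and for a much wider class of evaluations than products of $h_b$'s. Put $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\HH$. By a modular form we mean one of integral or half-integral weight, on any subgroup of finite index in $\mathrm{SL}_2(\Z)$, with a multiplier of finite order. Let $\mathbb F$ be the field of meromorphic functions on $\HH$ generated by the following functions and all their derivatives:
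\begin{itemize}
\item rational powers of $q$ and meromorphic modular forms;
\item Eichler integrals $\int_\tau^{i\infty}g(z)(z-\tau)^{k-2}\,dz$ of cusp forms $g$ of weight $k\ge\frac32$;
\item mock modular forms whose shadow is a cusp form.
\end{itemize}
The Eichler integrals of the weight $\frac32$ forms $\sum_n(n+r)q^{a(n+r)^2}$ are constant multiples of the false theta functions $\sum_n\operatorname{sgn}(n+r)q^{a(n+r)^2}$. Thus $\mathbb F$ contains every $h_b$. It also contains Ramanujan's mock theta functions \cite{zw}. Our main result is the following.

\begin{thm}\label{main}
Let $K$ be a non-split alternating link and write $\Phi_K(q)=\sum_{n\ge0}\phi(n)q^n$. Suppose that $\mathcal T'_K$ is not polygonal. Then $\Phi_K(q)$ is transcendental over $\mathbb F$, and there are constants $C_1,C_2>0$ such that
\begin{equation}\label{growth}
e^{C_1\sqrt N}\le\max_{n\le N}|\phi(n)|\le e^{C_2\sqrt N}
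\end{equation}
for all sufficiently large $N$.
\end{thm}

Combining this with \eqref{known} gives the classification.

\begin{cor}\label{class}
For a non-split alternating link $K$, the following are equivalent.
\begin{enumerate}
\item $\mathcal T'_K$ is polygonal.
\item $\Phi_K(q)$ is a finite product of $h_b$'s.
\item $\Phi_K(q)$ is algebraic over $\mathbb F$.
\item The coefficients of $\Phi_K(q)$ have at most polynomial growth.
\end{enumerate}
\end{cor}

For example, the graph for the missing entry $8_5$ in the table of \cite{ko} consists of three paths of lengths $3$, $3$ and $2$ with common endpoints. It is not polygonal, so no algebraic expression in modular, mock theta and false theta functions can fill this entry. By \cite{ad2}, the tail of a non-split adequate link is a product of tails of alternating links. Hence (2), (3) and (4) are equivalent for these links as well. We do not determine the best constants in \eqref{growth}.

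The idea of the proof is to write $\Phi_K(q)$ as a finite sum $\sum_jZ_j(\tau)c_j(-1/\tau)$, where the $c_j$ are periodic and the $Z_j$ continue across the positive real axis and decay exponentially along it. The decay alone forces both transcendence and growth, so only upper bounds for the $Z_j$ are needed. The $Z_j$ are state integrals. Their relation to angle structures is due to Andersen and Kashaev \cite{ak}. Their factorization into $q$-series, and the use of quadratic relations to derive transformation laws from it, were developed by Garoufalidis, Kashaev, Wheeler and Zagier \cite{gk,gw,gz,wh}. We prove the versions that we need.

The paper is organized as follows. Section 2 recalls Faddeev's quantum dilogarithm and derives the consequences of decay. Section 3 gives a criterion for decay which applies to general multisums. In Section 4, we simplify the multisum $\Phi_K(q)$ and construct the angles which the criterion requires. Theorem \ref{main} is proved in Section 5.

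\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$, $q^r=e(r\tau)$, $\tq^r=e(-r/\tau)$ and $s_\pm=\max(\pm s,0)$. For $\Re\tau>0$, put
\[
\bb=\sqrt\tau,\qquad Q=\bb+\bb^{-1},\qquad\rho=\Re Q,\qquad\text{so that}\qquad\Re\bb^{-1}=\frac{\rho}{|\tau|+1}.
\]
Let $\Omega=\{\tau\in\HH:\Re\tau>0\}$. The symbol $o(\cdot)$ always refers to the limit
\begin{equation}\label{limit}
|\tau|\to\infty,\qquad\arg\tau\to0,\qquad\arg\tau\ge0,
\end{equation}
in which $|\tau|$ and $\arg\tau$ vary independently.

We first recall the standard properties of Faddeev's quantum dilogarithm $\Phi_\bb$ (see \cite{fad} and \cite[Appendix A]{ak}), stated for $\psi(x)=\Phi_\bb(iQ/2-x)$. For $0<\Im x<\rho$,
\begin{equation}\label{int}
\log\psi(x)=\int_{\R+i0}\frac{e^{ixw}\,dw}{w(1-e^{-\bb w})(1-e^{-w/\bb})}.
\end{equation}
The function $\psi$ is meromorphic on $\C$, holomorphic for $\Im x>0$, and satisfies
\begin{gather}
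\psi(x+i/\bb)=(1-e^{-2\pi x/\bb})\psi(x),\label{shift}\\
\psi(x)\psi(iQ-x)=e^{\pi i(\tau+1/\tau)/12}e^{\pi i(x-iQ/2)^2}.\label{inv}
\end{gather}
It tends to $1$ as $\Re x\to+\infty$ in any horizontal strip. So in such a strip, away from the poles and locally uniformly in $\tau$,
\begin{equation}\label{strip}
|\psi(s+iy)|\ll e^{-\pi(\rho-2y)s_-}.
\end{equation}
For $\tau\in\Omega$, we have $\psi(x)=(qe^{-2\pi\bb x};q)_\infty/(e^{-2\pi x/\bb};\tq)_\infty$. The poles are then simple and lie at $x=-i(\bb n+m/\bb)$ for integers $n,m\ge0$, where
\begin{equation}\label{res}
-2\pi i\operatorname{Res}\psi=\frac{\kappa}{(q)_n(\tq^{-1};\tq^{-1})_m},\qquad
\kappa=-i\bb\frac{(q;q)_\infty}{(\tq;\tq)_\infty}=e^{-\pi i/4}\tq^{1/24}q^{-1/24}.
\end{equation}
We need a uniform version of the usual semiclassical estimate.

\begin{lem}\label{est}
Let $0\le\alpha\le1$. Suppose that $2\Re\bb^{-1}\le y\le\rho/2$ and $y/|\bb|=\alpha/2+o(1)$. Then, uniformly for $s\in\R$,
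\[
\log|\psi(s+iy)|=-\pi(\rho-2y)s_--\frac{|\tau|}{2\pi}\Im\Li\bigl(e^{-2\pi|s/\bb|+\pi i\alpha}\bigr)+o(|\tau|).
\]
\end{lem}

\begin{proof}
We claim that if $\Re\bb^{-1}\le\Im x\le\Re\bb-\Re\bb^{-1}$ and $\Re(x/\bb)\ge0$, then
\begin{equation}\label{semi}
\log\psi(x)=\frac{\tau}{2\pi i}\Li(e^{-2\pi x/\bb})+O(\log|\tau|).
\end{equation}
In \eqref{int}, pass above $0$ on a semicircle of radius $1/|\bb|$. On the whole contour, $(1-e^{-w/\bb})^{-1}=\bb/w+O(1)$. The term $\bb/w$ gives the main term of \eqref{semi}, by residues at $w=2\pi in/\bb$ when $\Re x$ is large and by continuation in general. For the error term, the semicircle contributes $O(1)$, as $\Re x\ge-|\bb|$. On the real part of the contour, the integrand is $O(|w|^{-1}e^{-|w|\Re\bb^{-1}})$. This proves the claim.

Now let $x=s+iy$. If $\Re(x/\bb)\ge0$, then $s_-=o(|\bb|)$ and $e^{-2\pi x/\bb}=e^{-2\pi|s/\bb|-\pi i\alpha}+o(1)$. The result follows from \eqref{semi}, since $\Li$ is continuous on the closed unit disc. If $\Re(x/\bb)<0$, then $s<0$ and \eqref{semi} applies to $x'=iQ-x$, for which $e^{-2\pi x'/\bb}=e^{-2\pi|s/\bb|+\pi i\alpha}+o(1)$. We then use \eqref{inv}.
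\end{proof}

Note that for $0<r\le1$, the number $\Im\Li(re^{\pi i\alpha})=-\int_0^r\arg(1-ue^{\pi i\alpha})\,du/u$ is nonnegative if $0\le\alpha\le1$, and positive if $0<\alpha<1$.

We now turn to transformation laws. Let $\mathcal M$ be the field of meromorphic functions on $\Re\tau>0$. A \emph{splitting} of a meromorphic function $f$ on $\HH$ is an identity
\begin{equation}\label{split}
f(\tau)=\sum_{j=1}^rZ_j(\tau)c_j(-1/\tau)\qquad(\tau\in\Omega),
\end{equation}
where $Z_j\in\mathcal M$ and the $c_j$ are meromorphic on $\HH$ with a common integer period $M\ge1$. It suffices to check \eqref{split} on a nonempty open subset of $\Omega$.

Call $Z\in\mathcal M$ \emph{small} if there is a $\delta>0$ such that $Z(\tau)=O(e^{-\delta|\tau|})$ as $\tau\to\infty$ in the sector $0\le\arg\tau\le\delta$. We say that $f$ is \emph{wild} if it has a splitting in which every $Z_j$ is small. We say that $f$ is \emph{tame} if it has a splitting in which every $Z_j$ has the form $q^am(\tau)$, where $a\in\Q$ and $m$ is holomorphic on $\C\setminus(-\infty,0]$ with polynomial growth at infinity in each sector $|\arg\tau|\le\pi-\varepsilon$.

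The tame functions form a ring which is closed under differentiation. Sums of wild functions are wild, and so is the product of a wild function with a tame or wild function. The next lemma restates classical facts.

\begin{lem}\label{tame}
The generators of $\mathbb F$ are tame. In particular, $h_b$ and $(q)_\infty^{\pm1}$ are tame.
\end{lem}

\begin{proof}
A modular form of weight $k$ equals $\tau^{-k}c(-1/\tau)$ with $c$ periodic. For an Eichler integral, write $\int_\tau^{i\infty}=\int_\tau^0+\int_0^{i\infty}$. The substitution $z\to-1/z$ turns the first part into $\tau^{k-2}c(-1/\tau)$, where $c$ is again an Eichler integral of a cusp form and hence periodic. Turning the path of the second part to $\arg z=\pi-\varepsilon/2$ shows that it has the properties required of $m$.

If $f$ is mock modular of weight $k$, then $f(\tau)+\int_{-\bar\tau}^{i\infty}g(z)(z+\tau)^{-k}dz$ transforms with weight $k$ for a cusp form $g$ of weight $2-k$. Splitting this integral at $0$ in the same way gives
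\[
f(\tau)=\tau^{-k}c(-1/\tau)-\int_0^{i\infty}g(z)(z+\tau)^{-k}dz
\]
with $c$ periodic and meromorphic. Now turn the path to $\arg z=\varepsilon/2$.
\end{proof}

\begin{lem}\label{wild}
Let $f$ be wild and nonzero.
\begin{enumerate}
\item $f$ is transcendental over $\mathbb F$.
\item If $f$ is a power series in $q$ which converges for $|q|<1$ and has constant term $1$, then there is a $C>0$ such that $\max_{|q|=e^{-h}}|f|\ge e^{C/h}$ for all small $h>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a common period for the splittings under consideration and put $\gamma\tau=\tau/(M\tau+1)$. This map sends $\Omega$ and the half-plane $\Re\tau>0$ into themselves, and it subtracts $M$ from $-1/\tau$. Its fixed field $\mathcal C\subset\mathcal M$ consists of the functions $d(-1/\tau)$ with $d$ meromorphic on $\C$ of period $M$. These have at most a pole at $\tau=\infty$, so the small functions form a vector space over $\mathcal C$. In any splitting, we may discard terms and assume that the $Z_j$ are linearly independent over $\mathcal C$. Casorati's criterion then gives
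\begin{equation}\label{cas}
\det\bigl(Z_j(\gamma^k\tau)\bigr)_{1\le j,k\le r}\not\equiv0.
\end{equation}
Indeed, otherwise the vectors $(Z_j\circ\gamma^k)_j$, $k\ge1$, span a proper $\gamma$-stable subspace of $\mathcal M^r$. Its reduced echelon basis is fixed by $\gamma$, which yields a relation among the $Z_j$ over $\mathcal C$. Since $f(\gamma^k\tau)=\sum_jZ_j(\gamma^k\tau)c_j(-1/\tau)$, Cramer's rule gives
\begin{equation}\label{cramer}
c_j(-1/\tau)=\sum_{k=1}^rR_{jk}(\tau)f(\gamma^k\tau).
\end{equation}
The $R_{jk}$ are meromorphic at $\tau=\infty$, because $\gamma^k\infty=1/(kM)$ lies in $\Re\tau>0$.

We prove (2) first. By \eqref{split} and \eqref{cramer},
\[
f(\tau)=\sum_{k=1}^rY_k(\tau)f(\gamma^k\tau)
\]
with every $Y_k$ small. Let $\tau\to\infty$ on the ray $\arg\tau=\delta$, with $\delta>0$ small. Then $f(\tau)\to1$, so $\max_k|f(\gamma^k\tau)|\gg e^{\delta|\tau|}$. As $\Im\gamma^k\tau\gg1/|\tau|$, the maximum principle gives (2).

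For (1), suppose that $\sum_kt_kf^k=0$ is a nontrivial relation over $\mathbb F$. By Lemma \ref{tame}, we may assume that the $t_k$ are tame, and also that $t_0\ne0$. Then $t_0=-\sum_{k\ge1}t_kf^k$ is both tame and wild. Let $U$ and $U'$ be the $\mathcal C$-spans of the $Z_j$ in these two splittings of $t_0$.

An element $Z\in U\cap U'$ is small and is a finite sum $\sum_aq^am_a(\tau)$, where each $m_a$ is holomorphic of polynomial growth for $|\arg\tau|\le3\pi/4$ and $|\tau|$ large. If $Z\ne0$, take the least $a$ with $m_a\ne0$. Then $m_a$ decays exponentially on a ray of small positive argument. Since the sector has opening greater than $\pi$, the Phragm\'en-Lindel\"of principle forces $m_a=0$. Thus $U\cap U'=0$.

Subtracting the two splittings now gives a splitting of the zero function with linearly independent $Z_j$. By \eqref{cramer}, all of its $c_j$ vanish. Hence $t_0=0$, a contradiction.
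\end{proof}

\section{Nahm sums and state integrals}

Let $A$ be a symmetric $D\times D$ integer matrix with rows $A_j$. We write $A(n)=n^TAn$ and $(q)_n=\prod_j(q)_{n_j}$. By \emph{angles} we mean a pair $\alpha,\beta\in\R^D$ with
\[
\alpha_j\ge0,\qquad\beta_j\ge0,\qquad\alpha_j+\beta_j\le1\qquad(1\le j\le D).
\]
An index $j$ is \emph{non-flat} if all three inequalities are strict, and the angles are \emph{strict} if every index is non-flat. The key result is the following.

\begin{prop}\label{key}
Let $B\in\Q^D$ and let $V\subseteq\R^D$ be a subspace defined over $\Q$. Suppose that
\begin{enumerate}
\item[(i)] $A(n)\ge0$ for all $n\in\R_{\ge0}^D$, and $B\cdot n>0$ for all nonzero $n\in V\cap\R^D_{\ge0}$ with $A(n)=0$;
\item[(ii)] there are angles $(\alpha,\beta)$ with at least one non-flat index such that $\alpha\in V$ and $A\alpha+\beta-2B$ is orthogonal to $V$.
\end{enumerate}
Then the following sum converges for $\tau\in\HH$ and is wild:
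\begin{equation}\label{nahm}
\sum_{n\in V\cap\Z_{\ge0}^D}(-1)^{A(n)}\frac{q^{A(n)/2+B\cdot n}}{(q)_n}.
\end{equation}
\end{prop}

For the sum in \eqref{rr}, condition (ii) says that $0<s<1$. The two Rogers-Ramanujan identities thus lie exactly on the boundary.

We first reduce to $V=\R^D$, by induction on the codimension. Write $V=\{n\in V':\ell\cdot n=0\}$, where $\ell\in\Z^D$ and $V'$ is a rational subspace of dimension $\dim V+1$. As a linear form on $V'$, the vector $A\alpha+\beta-2B$ equals $(2\lambda+\nu)\ell$ for some $\lambda\in\Z$ and $|\nu|\le1$. Introduce two new variables $u$, $v$ and replace $V$, $A(n)$ and $B\cdot n$ by
\[
V'\times\R^2,\qquad A(n)+(u+\ell\cdot n)^2+(v-\ell\cdot n)^2+2(\ell\cdot n)^2,\qquad(B+\lambda\ell)\cdot n+\frac{u+v}2.
\]
Then (i) still holds. So does (ii), with $(\alpha_u,\beta_u)=(\nu_-,1-\nu_-)$ and $(\alpha_v,\beta_v)=(\nu_+,1-\nu_+)$. By Euler's identity $\sum_{u\ge0}(-1)^uq^{u(u-1)/2}x^u/(q)_u=(x)_\infty$, the $u$-sum and $v$-sum give $(q^{1+\ell\cdot n})_\infty(q^{1-\ell\cdot n})_\infty$. This vanishes unless $\ell\cdot n=0$. Hence the new sum is $(q)_\infty^2$ times the old one.

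From now on, $V=\R^D$, so that $2B=A\alpha+\beta$. Let $\Gamma$ be the open convex cone of all $w\in\R^D$ such that $w\cdot n>0$ for every nonzero $n\in\R_{\ge0}^D$ with $A(n)=0$. It contains $B$ and $\R_{>0}^D$. If $w\in\Gamma$ and $\varepsilon>0$, then $\varepsilon A(n)+w\cdot n\gg|n|$ for large $n\in\R_{\ge0}^D$. Therefore
\[
F(z;q)=\sum_{n\in\Z_{\ge0}^D}\frac{q^{A(n)/2}z^n}{(q)_n}
\]
converges absolutely and locally uniformly when $\tau\in\HH$ and $(-\log|z_j|)_j\in\Gamma$. In particular, \eqref{nahm} converges absolutely.

Let $\Delta$ be the open convex set of all vectors $(A\alpha'+\beta')/2$ with $(\alpha',\beta')$ strict. Its closure contains $B$. We call $t\in\C^D$ \emph{admissible} if $-\Im t\in\rho\Delta$. For such $t$, write $-\Im t=\rho(A\alpha'+\beta')/2$ with strict angles, put $y=\rho\alpha'/2$ and define the state integral
\[
Z(t)=\int_{\R^D+iy}I(x)e(-t\cdot x)\,dx,\qquad I(x)=e^{-\pi iA(x)}\prod_{j=1}^D\psi(x_j).
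\]
At $x=s+iy$, the integrand has absolute value
\begin{equation}\label{abs}
e^{2\pi y\cdot\Re t}\prod_{j=1}^D|\psi(s_j+iy_j)|e^{-\pi\rho\beta'_js_j}.
\end{equation}
By \eqref{strip}, this decays exponentially in $s$. Any two choices of angles are joined by a segment, so $Z(t)$ does not depend on the choice, by Cauchy's theorem. It is holomorphic in $(t,\tau)$ for $\Re\tau>0$ and admissible $t$, and it grows at most exponentially in $\Re t$.

Put $z_j=e^{-2\pi\bb t_j}$, $\tz_j=e^{-2\pi t_j/\bb}$ and $X_j=e^{-2\pi x_j/\bb}$. Let $T_j$ be the shift $t_j\to t_j-i/\bb$. It fixes $z$, sends $\tz_j$ to $\tq^{-1}\tz_j$ and multiplies $e(-t\cdot x)$ by $X_j$. If $\mathbf e_j$ is the $j$th unit vector, then \eqref{shift} gives
\begin{equation}\label{Ishift}
I(x+i\mathbf e_j/\bb)=\tq^{-A_{jj}/2}X^{-A_j}(1-X_j)I(x).
\end{equation}

\begin{lem}\label{cont}
Let $B'\in\Q^D$ and suppose that $-i(\bb B+B'/\bb)$ is admissible for all large $|\tau|$. Then $Z(-i(\bb B+B'/\bb))$ extends to a meromorphic function on $\Re\tau>0$.
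\end{lem}

\begin{proof}
Fix a nonzero $v\in\Z^D$ and put $t'=t-i\zeta v/\bb$. We show that $Z(t')$ extends meromorphically to all $(t,\zeta,\tau)$ with $\Re\tau>0$, $t$ admissible and $\zeta\in\C$. Let $\chi(w)=\int_{-\infty}^we^{-\pi u^2}du$ and, on a contour belonging to $t$, set
\[
H^\pm(\zeta)=\int I(x)\chi(\pm v\cdot x)e(-t'\cdot x)\,dx.
\]
Then $H^\pm$ is holomorphic in a neighborhood of the set $\pm\Re(\zeta/\bb)\ge0$, and $H^++H^-=Z(t')$ for small $\zeta$.

Let $I_k=X^{kv}I$. By \eqref{Ishift}, the $(N+1)^{D+1}$ quotients $I_k(x+im/\bb)/I(x)$ with $0\le k,m_1,\dots,m_D\le N$ are Laurent polynomials in $X$ of degree $O(N)$. They lie in a space of dimension $O(N^D)$. So for large $N$ there is a nontrivial relation
\[
\sum_{k,m}d_{k,m}I_k(x+im/\bb)=0,\qquad d_{k,m}\in\Z[\tq^{1/2}].
\]
Suppose that $\Re(\zeta/\bb)\ge0$. Multiply the relation by $\chi(v\cdot x)e(-t'\cdot x)e^{-\varepsilon x\cdot x}$ and integrate. In each term, substitute $x\to x-im/\bb$ and move the contour back. No poles are crossed, as $\psi$ is holomorphic in the upper half-plane. Letting $\varepsilon\to0$, we obtain
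\[
\sum_{k,m}d_{k,m}e^{-2\pi m\cdot t'/\bb}\int I_k(x)\chi(v\cdot x-iv\cdot m/\bb)e(-t'\cdot x)\,dx=0.
\]
The difference $\chi(v\cdot x)-\chi(v\cdot x-iv\cdot m/\bb)$ has Gaussian decay in $v\cdot\Re x$. It follows that
\[
\sum_k\Bigl(\sum_md_{k,m}e^{-2\pi m\cdot t'/\bb}\Bigr)H^+(\zeta+k)
\]
extends holomorphically to all $\zeta\in\C$. The coefficients here are not all identically zero. Solving repeatedly for the nonzero term with least $k$ continues $H^+$ meromorphically. The same argument, starting from $\Re((\zeta+N)/\bb)\le0$ and using the greatest $k$, continues $H^-$.

Now take a rational point $B_0\ne B'$ of $\Delta$ and write $B'-B_0=\zeta_0v$ with $v\in\Z^D$. The point $t=-i(\bb B+B_0/\bb)$ is admissible for all $\tau$ with $\Re\tau>0$. Restrict the continuation to this $t$ and $\zeta=\zeta_0$. For large $|\tau|$, the segment from $t$ to $t'$ is admissible, so there the continuation is holomorphic and equals $Z(t')$. The curve is therefore not contained in the polar set, and the restriction is meromorphic.
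\end{proof}

We next express $F(z;q)$ through $Z$. For $S\subseteq\{1,\dots,D\}$, let
\[
F_S=\sum_{m\in\Z_{\ge0}^D}\frac{\tq^{A(m)/2}\tz^m}{(\tq;\tq)_m}\prod_{j\in S}(1-\tq^{m_j})\prod_{j\notin S}\tq^{m_j}.
\]
Choose $p_{jk}\in\Z[T_1^{\pm1},\dots,T_D^{\pm1}]$ with $T^{A_j}-1=\sum_kp_{jk}(1-T_k)$. Define Laurent polynomials $P_S$ in $T$ by
\[
\det(\delta_{jk}-\xi_jp_{jk})=\sum_SP_S\,\xi^S,\qquad\xi^S=\prod_{j\in S}\xi_j,
\]
where the $\xi_j$ are indeterminates. Note that $P_\emptyset=1$. Let $\mathcal K\subset\Z^D$ be the finite set of exponents which occur in the $P_S$.

\begin{lem}\label{fact}
Let $\tau\in\Omega$ with $|\tau|$ sufficiently large. Suppose that $\Re(\bb t)\in\Gamma$ and that, for every $k\in\mathcal K$, the point $t_k=t-ik/\bb$ is admissible and satisfies $\Re(t_k/\bb)\in\Gamma$. Then
\begin{equation}\label{facteq}
\kappa^DF(z;q)=\sum_SP_S(F_SZ)(t).
\end{equation}
\end{lem}

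\begin{proof}
Denote the right-hand side by $\Theta(t)$. The conditions on $t$ define a convex open set on which both sides are holomorphic. So it is enough to work in the region where $-\Im t/\rho$ lies in a fixed open cube with closure in $\Delta$, and every coordinate of $\Re t$ exceeds a large constant $s_0=s_0(\tau)$. Since $\Re\bb^{-1}=\rho/(|\tau|+1)$, we may assume that the boundedly many shifts of $t$ and of the contour made below preserve absolute convergence.

We first show that $\Theta$ is invariant under each $T_j$. By \eqref{Ishift},
\begin{equation}\label{Zeq}
(1-T_j)Z=\tq^{-A_{jj}/2}\tz_jT^{A_j}Z.
\end{equation}
Let $j\notin S$ and $H=T_jF_S$. Comparing coefficients gives $F_{S\cup\{j\}}=H-F_S$ and $T^{A_j}F_{S\cup\{j\}}=\tq^{-A_{jj}/2}\tz_jH$. So \eqref{Zeq} yields $T^{A_j}(F_{S\cup\{j\}}Z)=H\cdot(1-T_j)Z$, and hence
\begin{equation}\label{rel}
(1-T_j)(F_SZ)=(T^{A_j}-1)(F_{S\cup\{j\}}Z).
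\end{equation}
The matrix $(\delta_{jk}-\xi_jp_{jk})$ sends the vector $(1-T_k)_k$ to the vector with entries $1-T_j-\xi_j(T^{A_j}-1)$. If $C_{jk}$ are its cofactors, then
\[
(1-T_k)\sum_SP_S\,\xi^S=\sum_jC_{jk}\bigl(1-T_j-\xi_j(T^{A_j}-1)\bigr).
\]
Each $C_{jk}$ is multilinear in the $\xi$'s and does not involve $\xi_j$. Replace each monomial $\xi^S$ by the function $F_SZ$. By \eqref{rel}, the right-hand side becomes $0$. Thus $T_k\Theta=\Theta$.

Our region is a product of half-strips of width greater than $\Re\bb^{-1}$. So $\Theta$ is a holomorphic function of $z$ on a product of punctured discs. As it grows at most exponentially in $\Re t$, it is a Laurent series in $z$ whose exponents are bounded below.

To find its coefficients, we smooth with a Gaussian. Fix $\Im t$, write $s=\Re t$, and choose $\omega\in\R_{>0}^D$ with entries linearly independent over $\Q$. For a function $Y$ of at most exponential growth in $s$, put
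\[
Y^*(r)=\int_{(s_0,\infty)^D}Y(t)e^{-\pi|s-r\omega|^2}ds\qquad(r\to\infty).
\]
If $Y$ is defined and of at most exponential growth on all of $\R^D$, then extending the integral to $\R^D$ changes it by $O(e^{-\varepsilon r^2})$. Up to such an error, $(z^n\tz^m)^*$ is a nonzero constant times $e^{-2\pi r\omega\cdot(\bb n+m/\bb)}$. The numbers $\omega\cdot(\bb n+m/\bb)$ are distinct because $\tau\notin\R$. Consequently, $Y^*$ has at most one asymptotic expansion $\sum y_{n,m}(z^n\tz^m)^*$, with exponents bounded below, which is valid to all exponential orders. If it has one, we call $\sum y_{n,m}z^n\tz^m$ the expansion of $Y$.

A remainder of size $O(e^{C|s|}\sum_je^{-Rs_j})$ contributes $O(e^{(C|\omega|-R\min_j\omega_j)r})$ to $Y^*$. Hence the expansion of $\Theta$ is its Laurent series, and expansions may be multiplied by convergent power series in $\tz$.

For $Y=\tz^mT^kZ$, integrating first over $s\in\R^D$ gives
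\[
Y^*(r)=\int X^kI(x)\,e\bigl(-(r\omega+i\Im t)\cdot x'\bigr)e^{-\pi x'\cdot x'}dx+O(e^{-\varepsilon r^2}),\qquad x'=x-im/\bb.
\]
By \eqref{strip} and the Gaussian factor, each contour may now be moved down to any depth $R$ which avoids the poles. The terms in which some variable remains on the lowered contour are $O(e^{(C-2\pi R\min_j\omega_j)r})$, with $C$ independent of $R$. The other terms are residues. By \eqref{res}, the expansion of $Y$ is therefore
\[
\kappa^DF(z;q)\,\tz^m\,T^k\sum_{l\in\Z_{\ge0}^D}\frac{\tq^{-A(l)/2}\tz^l}{(\tq^{-1};\tq^{-1})_l},
\]
where the last sum is a formal power series. The constant term of $F_S$ is $1$ for $S=\emptyset$ and $0$ otherwise. So the part of the expansion of $\Theta$ of degree $0$ in $\tz$ is $\kappa^DF(z;q)$. Uniqueness of the expansion gives \eqref{facteq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose strict angles $(\alpha^0,\beta^0)$ so close to $0$ that $B^0=(A\alpha^0+\beta^0)/2$ satisfies $B-B^0\in\Gamma$. For large $\lambda>0$, choose $B'=\lambda(B^0-B)+O(1)$ with $B'_j\equiv A_{jj}/2\pmod1$. For $k\in\mathcal K$, define $B^{(k)}$ by
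\[
B'+k-B=\lambda(B^{(k)}-B),\qquad\text{so that}\qquad B^{(k)}=B^0+O(1/\lambda).
\]
Fix $\lambda$ so large that $\lambda\alpha_j^0\ge4$ for all $j$ and that, for all $k\in\mathcal K$, we have $-(B'+k)\in\Gamma$ and $2B^{(k)}=A\alpha^0+\beta^{(k)}$ with $(\alpha^0,\beta^{(k)})$ strict.

Take $t=-i(\bb B+B'/\bb)$. Then $z_j=(-1)^{A_{jj}}q^{B_j}$, so $F(z;q)$ is the sum \eqref{nahm}. With $\mu=\lambda/(|\tau|+1)$, we have
\[
-\Im t_k=\frac\rho2(A\alpha'+\beta'),\qquad(\alpha',\beta')=(1-\mu)(\alpha,\beta)+\mu(\alpha^0,\beta^{(k)}).
\]
Thus $t_k$ is admissible for large $|\tau|$. For $\tau\in\Omega$, the vectors $\Re(\bb t)$ and $\Re(t_k/\bb)$ are positive multiples of $B$ and $-(B'+k)$. So Lemma \ref{fact} applies and gives
\[
F(z;q)=\sum_{k\in\mathcal K}\kappa^{-D}Z(t_k)\,c_k(-1/\tau).
\]
Here $c_k(-1/\tau)$ is an integer combination of the series $F_S$ at $\tz_j=e(B_j)\tq^{-B'_j-k_j}$. These converge on all of $\HH$ and contain only integer powers of $\tq$. By Lemma \ref{cont}, we have found a splitting. As $|\kappa|=e^{o(|\tau|)}$, it remains to show that $Z(t_k)$ is small.

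We use the contour $y=\rho\alpha'/2$. Each $y_j$ satisfies the hypotheses of Lemma \ref{est} with $\alpha=\alpha_j$, and $\Re t_k=o(|\bb|)$. Put $\gamma'_j=1-\alpha'_j-\beta'_j$. By \eqref{abs} and Lemma \ref{est},
\[
|Z(t_k)|\le e^{o(|\tau|)}\prod_{j=1}^D\int_\R\exp\Bigl(-\pi\rho(\beta'_js_++\gamma'_js_-)-\frac{|\tau|}{2\pi}\Im\Li\bigl(e^{-2\pi|s/\bb|+\pi i\alpha_j}\bigr)\Bigr)ds.
\]
Both terms in the exponent are at most $0$, and $\beta'_j,\gamma'_j\gg1/|\tau|$. So every integral is $O(|\bb|)$. Now let $j$ be non-flat for $(\alpha,\beta)$. Then $\beta'_j,\gamma'_j\gg1$, so the range $|s|\ge|\bb|$ contributes $O(e^{-\varepsilon|\tau|})$ for some $\varepsilon>0$. Since $0<\alpha_j<1$, the dilogarithm term gives the same bound on the range $|s|\le|\bb|$. Hence $|Z(t_k)|\le e^{-\varepsilon|\tau|+o(|\tau|)}$ in the limit \eqref{limit}, and $Z(t_k)$ is small.
\end{proof}

\section{$\Phi_K(q)$ and $\mathcal T'_K$}

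The tail depends only on the abstract graph $G=\mathcal T'_K$ (see \cite{ad,gl} and \cite[Section 1.3]{gv}), so we write it as $\Phi_G$. In this section, $G$ is a $2$-connected simple plane graph with $E\ge3$ edges.

We recall the multisum in the notation of \cite{gv}. A \emph{corner} is a pair $c=(f,v)$ of a face and a vertex on it. Let $l(f)$ be the number of sides of $f$, and fix any corner $c_0=(f_0,v_0)$. A \emph{state} assigns integers $a_f$ to the faces and $b_v$ to the vertices so that $a_{f_0}=0$ and $n_c=a_f+b_v\ge0$ at every corner. Put
\[
A=\sum_fl(f)a_f^2+2\sum_{(f,v)}a_fb_v+2\sum_{uv}b_ub_v,\qquad
L=\sum_{v\ne v_0}b_v+\sum_f\Bigl(\frac{l(f)}2-1\Bigr)a_f,
\]
where $(f,v)$ runs over corners and $uv$ over edges. For $j\ge0$, let
\[
S_j=\sum_{\substack{\text{states}\\ b_{v_0}=j}}(-1)^A\frac{q^{A/2+L}}{\prod_c(q)_{n_c}}.
\]
Theorem 1.10 in \cite{gl} states that $\Phi_G=(q)_\infty^ES_0$.

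View each edge with one endpoint $u$ on the left, the other endpoint $v$ on the right, a face $f$ above and a face $f'$ below. Number the corners $(f,u)$, $(f,v)$, $(f',u)$, $(f',v)$ as $1,2,3,4$. Every corner of $G$ occurs exactly once with number $1$ or $4$. Expanding therefore shows that
\begin{equation}\label{Aform}
A=\sum_{\text{edges}}\bigl(2n_2n_3+(n_1-n_3)^2\bigr).
\end{equation}
As $n_1-n_3=a_f-a_{f'}$, every state has $|a_f|\ll\sqrt A$, and also $b_v\ge-\max_f|a_f|$. It follows that, uniformly in $j$,
\begin{equation}\label{finite}
A/2+L\le N\quad\Longrightarrow\quad|a_f|,\,|b_v|\ll N+1\quad\text{for all $f$ and all $v\ne v_0$}.
\end{equation}

Before applying Proposition \ref{key}, we need to remove some of the variables. Call a face \emph{free} if it does not contain $v_0$, and a vertex \emph{free} if it is neither $v_0$ nor a neighbor of $v_0$.

\begin{lem}\label{reduce}
We have
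\begin{equation}\label{reduced}
\Phi_G=(q)_\infty^{E-\deg v_0}\sum(-1)^A\frac{q^{A/2+L}}{\prod_c(q)_{n_c}},
\end{equation}
where the sum is over the states in which only free faces and free vertices have nonzero values.
\end{lem}

\begin{proof}
We first prove that $S_{j+1}=S_j$. The argument imitates the proof that a quantum invariant of a $(1,1)$-tangle is a scalar.

The medial graph of $G$ has a crossing for each edge and an arc for each corner. Orient the arcs counterclockwise around the vertices of $G$. At each crossing, arcs $2$ and $3$ enter while arcs $1$ and $4$ leave. States correspond bijectively to nonnegative integer flows $(n_c)$ on this graph, with $b_v$ and $-a_f$ as the winding numbers.

Send a point of the arc $c_0$ to infinity. This cuts $c_0$ into two arcs. We draw the diagram so that one comes vertically from below, the other leaves vertically at the top, and each crossing is in the position described above, with its four arcs vertical near it. The arcs around a vertex $v\ne v_0$ then make one full turn in total, and those around $v_0$ make none. The arcs around a face $f\ne f_0$ make $l(f)/2-1$ turns, since its boundary is clockwise and each of its crossings accounts for $-\frac12$. Thus $L=R$, where $R$ is the total number of turns weighted by the flow.

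Let $P$ be a point of generic height on an arc. Consider the nonnegative integer flows which enter the diagram with value $j$, increase by $1$ at $P$, are conserved elsewhere and leave with value $j+1$. Let $W$ be the downward flow minus the upward flow across the horizontal ray to the left of $P$. Here the strand through $P$ is counted only if it points upward, and then with the mean of its two values. Set
\[
J(P)=\sum q^{R-W}\prod_{\text{crossings}}(-1)^{n_1-n_3}q^{n_2n_3+(n_1-n_3)^2/2}\prod_{\text{arcs}}\frac1{(q)_{n_c}},
\]
where the last product uses the smaller value on the arc containing $P$. This sum converges as a formal series in $q^{1/2}$. Indeed, after subtracting a fixed unit flow from $P$ to the top, we have $R=L+O(1)$ and $W=-a_f+O(j+1)$ for a face $f$ next to $P$, so the argument for \eqref{finite} applies.

Move $P$ forward past a local maximum or minimum of its arc. Inspection of the four cases shows that $R$ and $W$ both change by $-\frac12$ at a left turn and by $\frac12$ at a right turn. So $J(P)$ depends only on the arc.

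Next, place $P$ close to a crossing, on each of its four arcs in turn. Fix the flow away from the crossing and let $n_1,\dots,n_4$ be its values there, so that $n_1+n_4=n_2+n_3+1$. Remove a common factor which includes $(-1)^{n_1-n_3-1}q^{n_2n_3+(n_1-n_3-1)^2/2}$. The contributions to $J$ for the arcs $1,2,3,4$ are then
\[
q^{n_1-1/2}(1-q^{n_1}),\qquad-q^{2n_1-1/2},\qquad q^{n_2+n_3+1/2},\qquad-q^{n_1-1/2}(1-q^{n_4}).
\]
The first and fourth have the same sum as the second and third. Hence $J$ is itself conserved at each crossing, and so it takes the same value on the two unbounded arcs. These values are $q^{j+1/2}S_{j+1}/(q)_j$ at the bottom and $q^{j+1/2}S_j/(q)_j$ at the top. Thus $S_{j+1}=S_j$.

Now let $j\to\infty$. By \eqref{finite}, we may take the limit term by term. The coefficient of $j$ in $A/2$ is
\[
\sum_{f\ni v_0}a_f+\sum_{u\sim v_0}b_u=\frac12\sum n_{(f,u)},
\]
where the last sum is over the corners $(f,u)$ such that $uv_0$ is a side of $f$. Only the states for which all these $n_{(f,u)}$ vanish survive. Going around $v_0$ from $a_{f_0}=0$, we see that this means $a_f=0$ for all $f\ni v_0$ and $b_u=0$ for all $u\sim v_0$. Each corner at $v_0$ then contributes $1/(q)_j\to1/(q)_\infty$.
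\end{proof}

For example, taking $v_0$ of degree $3$ in the graph for $8_5$ gives
\[
\Phi_{8_5}(q)=(q)_\infty^5\sum_{a,b,c\ge0}\frac{q^{ab+ac+a+b+c}}{(q)_a^3(q)_b^2(q)_c^2}=1-2q+q^2-2q^4+\cdots.
\]
Lemma \ref{reduce} also recovers the product formula of Armond and Dasbach \cite[Theorem 5.1]{ad}. Suppose that $G$ is obtained by gluing $2$-connected graphs $G_1$ and $G_2$ along an edge. Draw them on opposite sides of this edge and take $v_0$ to be one of its ends. Then \eqref{reduced} factors, and
\begin{equation}\label{prod}
\Phi_G=\Phi_{G_1}\Phi_{G_2}.
\end{equation}
We call $G$ \emph{irreducible} if it does not arise in this way, that is, if no two adjacent vertices disconnect it.

\begin{lem}\label{angles}
Let $G$ be irreducible and not a polygon. For a suitable choice of $v_0$, there are real numbers $\alpha_f$, $\alpha_v$ and $\theta_c$, with $\alpha_f$ and $\alpha_v$ equal to zero on faces and vertices which are not free, such that
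\begin{align}
\sum_{c\text{ in }f}\theta_c&=l(f)-2&&\text{for each free face $f$},\label{face}\\
\sum_{c\text{ at }v}\theta_c+\sum_{u\sim v}(\alpha_u-\alpha_v)&=2&&\text{for each free vertex $v$},\label{vertex}\\
0\le\alpha_f+\alpha_v\le\theta_c&\le1&&\text{for each corner $c=(f,v)$},\label{ineq}
\end{align}
and all three inequalities in \eqref{ineq} are strict for at least one corner.
\end{lem}

\begin{proof}
We use two standard facts about \emph{bipolar orientations}, which are acyclic orientations with a single source $s$ and a single sink $t\neq s$ (see \cite{for}).

First, a bipolar orientation of a subgraph extends to $G$ with the same source and sink. Indeed, $G$ is obtained from the subgraph by successively adding paths with distinct ends, and each path can be directed without creating a directed cycle.

Second, given a bipolar orientation of $G$, put $\theta_c=1$ if one edge of the corner $c$ enters its vertex and the other leaves it, and $\theta_c=0$ otherwise. There are at least two ones at each vertex other than $s$ and $t$, and at least two zeros in each face. By Euler's formula, these account for all $2E$ corners. Hence
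\begin{equation}\label{bip}
\sum_{c\text{ in }f}\theta_c=l(f)-2\quad\text{for all $f$},\qquad\sum_{c\text{ at }v}\theta_c=2\quad\text{for all $v\ne s,t$}.
\end{equation}

\emph{Case 1: $G$ contains a subdivision of the complete graph on four vertices.} Then there are a vertex $s$, a cycle $C$ avoiding $s$, and three paths from $s$ to distinct vertices $x_1,x_2,x_3$ of $C$, which meet each other only at $s$ and meet $C$ only at their ends. On the sphere, $C$ bounds a disc not containing $s$. Choose $C$ so that this disc has as few faces as possible.

We claim that the disc is a single face $f$. If not, a path crosses it and divides $C$ into two arcs. Either one arc has no $x_k$ in its interior, or one arc has exactly one $x_k$ in its interior and an endpoint which is not among the $x_k$. Replace that arc by the crossing path, and in the second situation extend the path ending at $x_k$ along the arc to that endpoint. This gives a smaller disc, which proves the claim.

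Take $v_0=s$. For $j<k$, direct the $j$th path from $s$ to $x_j$, both arcs of $C$ from $x_j$ to $x_k$, and the $k$th path from $x_k$ back to the neighbor $t$ of $s$ on it. Extend this bipolar orientation to $G$. In $f$, the resulting $\theta$ vanishes exactly at $x_j$ and $x_k$. Neither $s$ nor $t$ is free. So by \eqref{bip}, the average of $\theta$ over the three pairs $j<k$ satisfies \eqref{face} and \eqref{vertex} with all $\alpha_v=0$. This average is at least $\frac13$ at every corner of $f$, and it equals $\frac13$ at $(f,x_1)$. Put $\alpha_f=\frac16$ and let all other $\alpha$'s be zero.

\emph{Case 2: $G$ contains no such subdivision.} As $G$ is not a polygon, there are two vertices $s$, $t$ joined by three internally disjoint paths. No component of $G-\{s,t\}$ meets two of these paths, since that would put us in Case 1. At least two of the paths have interior vertices, so $\{s,t\}$ disconnects $G$. By irreducibility, $s$ and $t$ are not adjacent. Hence $G-\{s,t\}$ has at least three components adjacent to $t$. So at least three corners at $t$ lie between edges leading to different components, and the faces at these corners contain $s$. Take $v_0=s$. Then $t$ is free and these three faces are not.

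Choose a bipolar orientation with source $s$ and sink $t$. We claim that for each neighbor $u$ of $t$, the only edge leaving $u$ is $ut$. Otherwise, a second directed path from $u$ to $t$ forms a cycle $C$ with this edge. Consider the component of $G-C$ which contains $s$. It is adjacent to $u$, by a directed path from $s$ to $u$. It is adjacent to $t$, through a component of $G-\{s,t\}$ which misses $C$. It is adjacent to a third vertex of $C$, because $G-\{u,t\}$ is connected. This puts us in Case 1, and the claim follows.

Thus, for this orientation, $\theta=1$ at both corners at $u$ next to the edge $ut$, while $\theta=0$ at all corners at $t$. Put $\alpha_t=\frac16$ and let all other $\alpha$'s be zero. For each neighbor $u$ of $t$, let $f$ be the face to the left of the edge from $u$ to $t$. Decrease $\theta_{(f,u)}$ by $\frac16$ and increase $\theta_{(f,t)}$ by $\frac16$. By \eqref{bip}, all the required conditions now hold, except that the left-hand side of \eqref{vertex} is $0$ at $t$ and no corner has strict inequalities. Finally, add $\frac23$ to $\theta$ at three corners at $t$ whose faces are not free. Then \eqref{vertex} holds at $t$, and at these corners \eqref{ineq} reads $0<\frac16<\frac56<1$.
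\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\Phi_G$ is wild if $G$ is irreducible and not a polygon. Choose $v_0$ as in Lemma \ref{angles} and apply Proposition \ref{key} to the sum in \eqref{reduced}, with one variable $n_c$ for each corner. Let $V$ be the space of vectors $n_{(f,v)}=a_f+b_v$ with real $a_f$ and $b_v$ supported on the free faces and vertices. Such a vector determines the $a_f$ and $b_v$, and it is integral exactly when they are. Let $A$ be the quadratic form \eqref{Aform}. Its matrix is integral, and it is nonnegative whenever all $n_c\ge0$. Choose a rational $B$ with $B\cdot n=L$ on $V$.

If $n\in V$ is nonzero and nonnegative with $A(n)=0$, then all $a_f$ are equal and hence zero. So all $b_v\ge0$ and $L=\sum_vb_v>0$. This is condition (i).

For (ii), put $\alpha_c=\alpha_f+\alpha_v$ and $\beta_c=\theta_c-\alpha_c$. These are angles with $\alpha\in V$ and with a non-flat index. In the linear form $(A\alpha+\beta)\cdot n$ on $V$, the coefficient of $a_f$ is $\sum_{c\text{ in }f}(\alpha_c+\beta_c)$. The coefficient of $b_v$ is
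\[
\sum_{f\ni v}\alpha_f+\sum_{u\sim v}\alpha_u+\sum_{c\text{ at }v}\beta_c=\sum_{c\text{ at }v}\theta_c+\sum_{u\sim v}(\alpha_u-\alpha_v).
\]
By \eqref{face} and \eqref{vertex}, this linear form equals $2L$. So (ii) holds, and $\Phi_G$ is wild by Proposition \ref{key} and Lemma \ref{tame}.

Now let $K$ be as in the theorem. The colored Jones polynomial is multiplicative under connected sum, so $\Phi_K(q)$ is the product of the tails of the blocks of $\mathcal T'_K$. A block which is a single edge contributes $1$ (see \cite[Section 1.3]{gv}). Applying \eqref{prod} repeatedly to the other blocks, we obtain
\[
\Phi_K(q)=\Phi_{G_1}\cdots\Phi_{G_r}
\]
with every $G_k$ irreducible. If $G_k$ is a polygon with $b$ sides, then $\Phi_{G_k}=h_b$ by \cite[Theorem 1.1]{ko}, and this is tame. Every other factor is wild. There is at least one such factor, as $\mathcal T'_K$ is not polygonal. Hence $\Phi_K(q)$ is wild. Since $\phi(0)=1$, Lemma \ref{wild}(1) shows that it is transcendental over $\mathbb F$.

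It remains to prove \eqref{growth}. For each factor, the absolute values of the coefficients are bounded by the coefficients of $(q)_\infty^{-3E}\sum q^{A/2+L}$, where the sum is over the states in $S_0$. By \eqref{finite}, only polynomially many states have $A/2+L\le N$. The classical bound for the partition function thus gives $|\phi(n)|\le e^{C_2\sqrt n}$ for all $n$ and a suitable $C_2>0$.

For the lower bound, take $h=2C_2/\sqrt N$ in Lemma \ref{wild}(2). For $n>N$, we have $|\phi(n)|e^{-hn}\le e^{-C_2\sqrt n}$. Therefore
\[
e^{C\sqrt N/(2C_2)}\le\max_{|q|=e^{-h}}|\Phi_K(q)|\le(N+1)\max_{n\le N}|\phi(n)|+O(1),
\]
and \eqref{growth} follows for any $0<C_1<C/(2C_2)$.
\end{proof}

\end{document}
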